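\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Coro}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Definition}{Definition}
\newtheorem*{Question}{Question}

\def\RR{\mathbb R}
\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cI{\mathcal I}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cX{\mathcal X}
\def\eps{\varepsilon}

\begin{document}

\title{Robust transitivity of singular hyperbolic classes\\ of saddle type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crovisier and Yang proved that singular hyperbolic attractors are robustly transitive for an open and dense set of $C^1$ vector fields. They asked whether the same holds for all singular hyperbolic chain-recurrence classes. We show that it fails on every closed manifold of dimension at least four, and we identify the obstruction.

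For a generic vector field, an isolated singular hyperbolic class stays transitive under all smooth $C^1$-small perturbations if and only if a connectedness condition holds at each singularity that the class approaches from one side only. Singularities approached from both sides impose no condition. We also construct $C^1$-robustly transitive singular sets of topological dimension one.
\end{abstract}

\section{Introduction}

The Lorenz attractor shows that a flow can be robustly transitive on a set where regular orbits accumulate on a singularity. Morales, Pacifico and Pujals \cite{MPP} explained this phenomenon in dimension three: such a set is a singular hyperbolic attractor, for the flow or for its inverse. Crovisier and Yang \cite{CY} obtained a converse in every dimension. For an open and dense set of vector fields, each singular hyperbolic attractor is robustly transitive and, if non-trivial, is a homoclinic class.

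From dimension four on, attractors are no longer the whole story. The product of a Lorenz attractor with a strong normal expansion is singular hyperbolic, robustly transitive, and of saddle type. This leads to Question~1 of \cite{CY}: \emph{in dimension at least four, are all singular hyperbolic chain-recurrence classes robustly transitive, and are they homoclinic classes, for an open and dense set of vector fields?}

We answer both parts in the negative, and we give the criterion that replaces the expected statement.

\paragraph{Precise setting.}
Let $M$ be a closed manifold and $\cX^r(M)$ its space of $C^r$ vector fields. Flows are denoted by $(\varphi_t)$. Unless otherwise stated, we use the $C^1$ topology. A compact invariant set is \emph{transitive} if it has a dense forward orbit. A point $y$ is \emph{chain-attainable} from $x$ if arbitrarily fine pseudo-orbits lead from $x$ to $y$. The \emph{chain-recurrence classes} are the classes of mutually attainable points. The \emph{homoclinic class} $H(\gamma)$ of a hyperbolic periodic orbit is the closure of the set of transverse intersections of $W^s(\gamma)$ with $W^u(\gamma)$. It is transitive.

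A class $\Lambda$ of $X$ is \emph{isolated} if it is the maximal invariant set in a compact neighborhood $U$. For $Y$ near $X$, we write $\Lambda_Y$ for the maximal invariant set of $Y$ in $U$. The class is \emph{robustly transitive} if it is isolated and $\Lambda_Y$ is transitive for all $Y$ near $X$. Its \emph{stable set} is $W^s(\Lambda)=\{x:\omega(x)\subset\Lambda\}$.

The set $\Lambda$ is \emph{singular hyperbolic} if, possibly after reversing time, it has a dominated splitting $E^{ss}\oplus E^{cu}$ such that $E^{ss}$ is uniformly contracted and the area of every plane in $E^{cu}$ is uniformly expanded. We always choose this direction of time. We call \emph{singular class} an isolated singular hyperbolic class which contains singularities, all hyperbolic, and is not reduced to a point. For a generic field, the other isolated singular hyperbolic classes are uniformly hyperbolic.

Let $\sigma$ be a singularity in a singular class. The strong stable manifold $W^{ss}(\sigma)$ cuts $W^s(\sigma)$ into two \emph{sides} $W^{s,\pm}(\sigma)$. A side is \emph{active} if it meets $\Lambda$. The singularity is \emph{one-sided} or \emph{two-sided} according to its number of active sides. The singularity of the Lorenz attractor is one-sided; for two-sided attractors see \cite{BBP}.

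Likewise, $W^u_{loc}(\sigma)$ cuts a local center-unstable manifold of $\sigma$ into two halves, one for each side. Intersect one of these halves with a cross section that meets $W^u_{loc}(\sigma)$ along a fundamental sphere $S$. Near $S$ one obtains a set homeomorphic to $S\times[0,1]$, the \emph{collar} of that side.

\begin{Definition}
A singularity is \emph{exposed} if it is one-sided and if every neighborhood of $S$ contains a connected component of the intersection of $W^s(\Lambda)$ with the collar of the active side.
\end{Definition}

The choices do not matter, since the flow and the stable holonomy identify these intersections near $S$. For an attractor, $W^s(\Lambda)$ contains a neighborhood of $S$, so no singularity is exposed.

\paragraph{Statement of the results.}
We begin with the answer to the question above.

\begin{theoremalph}\label{A}
If $\dim M\ge4$, there is a non-empty open set $\cU\subset\cX^1(M)$ such that the chain-recurrent set of each $Y\in\cU$ consists of a singular class $\Lambda_Y$ and finitely many hyperbolic singularities, and:
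\begin{enumerate}
\item $\Lambda_Y$ is a homoclinic class for $Y$ in a residual subset of $\cU$;
\item for each $1\le r\le\infty$, the fields for which $\Lambda_Y$ is not transitive are $C^r$-dense in $\cU\cap\cX^r(M)$.
\end{enumerate}
\end{theoremalph}

Our main result says that exposed singularities account for this failure in general.

\begin{theoremalph}\label{B}
There is a residual set $\cG\subset\cX^1(M)$ such that, for any $X\in\cG$ and any singular class $\Lambda$ of $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ has no exposed singularity;
\item[(ii)] $\Lambda_Y$ is a homoclinic class for every $C^2$ field $Y$ in a $C^1$-neighborhood of $X$;
\item[(iii)] $\Lambda_Y$ is transitive for every $C^\infty$ field $Y$ in a $C^1$-neighborhood of $X$.
\end{enumerate}
In each of the following cases, (ii) may be stated for all $C^1$ fields, so that these properties are equivalent to robust transitivity: all singularities of $\Lambda$ are one-sided; the weakest unstable multiplier of every periodic orbit in $\Lambda$ is real; $\Lambda$ is an attractor.
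\end{theoremalph}

The last case recovers the robustness theorem of \cite{CY}. When transitivity is lost, the loss is confined to the unstable manifolds of the singularities.

\begin{theoremalph}\label{C}
Let $X\in\cG$ and let $\Lambda$ be a singular class of $X$. For every $Y\in\cX^1(M)$ close to $X$, the periodic orbits of $\Lambda_Y$ are homoclinically related. Their homoclinic class contains all of $\Lambda_Y$, except possibly some regular orbits in the unstable manifolds of the singularities.
\end{theoremalph}

For thin classes the criterion is particularly simple.

\begin{Coro}\label{D}
Let $X\in\cG$. A singular class of topological dimension one satisfies (i)--(iii) if and only if all its singularities are two-sided.
\end{Coro}

Both alternatives occur. Thus a robustly transitive singular set may have the cross sections of a horseshoe, which is impossible in dimension three by \cite{MPP}.

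\begin{theoremalph}\label{E}
If $\dim M\ge4$, there is a smooth vector field on $M$ with a singular class of topological dimension one which is $C^1$-robustly transitive.
\end{theoremalph}

\paragraph{Further discussions.}
Isolated classes that are generically but not robustly transitive were found by Bonatti, Crovisier, Gourmelon and Potrie \cite{BCGP} for partially hyperbolic diffeomorphisms, and by da~Luz \cite{dL} for multi-singular hyperbolic flows. The first examples contain periodic orbits of different indices, and the second contain singularities of different indices. Neither can happen in a singular class. We take from these works the idea of making one orbit isolated inside its class.

Rego and Vivas \cite{RV} study the question of \cite{CY} for generic classes, and in particular the existence of periodic orbits in them. Theorem~\ref{A} shows that periodic orbits do not force a class to be robustly a homoclinic class. We do not discuss which classes are isolated, since this is part of the definition of robust transitivity; see \cite{PYY} for star flows.

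Lemma~\ref{l.expansion} and Proposition~\ref{p.structure} adapt arguments of \cite{CY}. The proof in \cite{CY} that stable manifolds are dense does not extend to saddles, because the discs that it grows may leave the neighborhood of the class. We argue instead by moving the unstable manifold of a singularity. The stable set of the class moves much less, and robust chain-transitivity then forces it to be present at every small distance from that manifold. The same estimate underlies Theorem~\ref{B}.

One case is not settled for perturbations that are merely $C^1$. We use $C^2$ regularity once, in Section~\ref{s.two}, near periodic orbits with non-real multipliers.

\begin{Question}
Does (i) always imply that $\Lambda_Y$ is transitive for every $C^1$ field $Y$ close to $X$?
\end{Question}

\section{Preliminaries}

\subsection{The neighborhood of a singular class}\label{s.nbhd}

Let $\Lambda$ be a singular class of $X$. Put $d_s=\dim E^{ss}$ and $k=\dim E^{cu}-1$. Fix a small compact isolating neighborhood $U$ and a neighborhood $\cU$ of $X$, which will be reduced finitely many times. For $Y\in\cU$, let $K_Y$ be the set of points whose forward orbit stays in $U$. The compact sets $K_Y$ and $\Lambda_Y$ vary upper semi-continuously. We omit $Y$ from the notation, also for continuations of critical elements, when the field is clear. The following facts are standard; see \cite{HPS} for the invariant manifolds.

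\begin{itemize}
\item[--] $\Lambda_Y$ is singular hyperbolic, and its compact invariant subsets without singularities are hyperbolic.
\item[--] There are a narrow cone field $\cC$ on $U$ around $E^{cu}$ and $\lambda>0$ with the following property. Along orbit segments in $U$ of sufficiently large length $t$, the map $D\varphi_t$ preserves $\cC$ and expands by at least $e^{\lambda t}$ the area of the planes in $\cC$.
\item[--] Each $x\in K_Y$ has a disc $W^{ss}_{loc}(x)$ of uniform size, transverse to $\cC$, which depends continuously on $(Y,x)$.
\end{itemize}

The backward iterates of $Y(x)$ are bounded, so $Y(x)\in E^{cu}(x)$ on $\Lambda_Y$. Hence $W^{ss}(\sigma)\cap\Lambda_Y=\{\sigma\}$ for each singularity. By chain-transitivity, both $W^s(\sigma)$ and $W^u(\sigma)$ contain regular orbits of $\Lambda$. With area expansion this gives $E^{cu}(\sigma)=E^c\oplus E^u$, where $E^c$ is a line with eigenvalue $\lambda_c<0$, and the eigenvalues on $E^u$ have real part larger than $|\lambda_c|$.

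There is an open neighborhood $N\subset U$ of $\Lambda$ such that, for $Y\in\cU$, every point of $N$ from which $\Lambda_Y$ is chain-attainable belongs to $K_Y$. Otherwise a limit argument would give a point of $\partial U$ in the class $\Lambda$. In particular $K_Y\cap N=W^s(\Lambda_Y)\cap N$.

A closed $Y$-invariant set $F\subset M$ is \emph{saturated} if each $x\in F\cap N$ belongs to $K_Y$ and satisfies $W^{ss}_{loc}(x)\subset F$. One example is $\overline{W^s(\Lambda_Y)}$. For a periodic orbit $\gamma\subset\Lambda_Y$, two others are $\overline{W^s(\gamma)}$ and the set of points from which $\gamma$ is chain-attainable.

A \emph{$u$-disc} is a $k$-dimensional $C^1$ disc $D$, nowhere tangent to $Y$, such that $TD\oplus\RR Y\subset\cC$. Sliding along the flow and the strong stable leaves defines local homeomorphisms between the intersections of $K$ with $u$-discs. These \emph{stable holonomies} preserve saturated sets.

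\subsection{Collars}\label{s.collar}

Near each singularity $\sigma\in\Lambda$, take coordinates $(s,z,u)\in E^{ss}\times E^c\times E^u$, with norms adapted to $DX(\sigma)$. After rescaling, all $Y\in\cU$ are as $C^1$-close as we need to the linear field on a neighborhood of the box
\[B=\{|(s,z)|\le1,\ |u|\le1\}\subset N.\]
The orbits in $B\setminus W^s_{loc}(\sigma)$ leave $B$ transversely through $\Sigma=\{|u|=1\}$.

Choose a local center-unstable manifold $W^{cu}$, depending continuously on $Y$. It is a $C^1$ graph of small slope over $(z,u)$. It contains $W^u_{loc}(\sigma)$, which is a graph of small slope over $u$. Subtracting the latter graph from $(s,z)$ gives functions $(s_Y,z_Y)$ that vanish exactly on $W^u_{loc}(\sigma)$. From now on $s$ and $z$ denote these functions. Put
\[S=W^u_{loc}(\sigma)\cap\Sigma,\qquad W=W^{cu}\cap\Sigma,\qquad W^\pm=W\cap\{\pm z>0\}.\]
The pair $(s,z)$ solves the linear equation up to an error that is small relative to $|(s,z)|$. Thus the cones $\{|s|\le\pm z\}$ are forward invariant in $B$. Each orbit of $W^{s,\pm}(\sigma)$ eventually enters the interior of the corresponding cone. We state everything for the side $+$.

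For $w\in K\cap\Sigma$ near $S$, the \emph{plaque} of $w$ is the projection of $W^{ss}_{loc}(w)$ to $\Sigma$ along the flow. It is almost parallel to the $s$-direction. It meets $W$ at one point $\pi(w)\in K$, and
\begin{equation}\label{e.plaque}
|z(\pi(w))-z(w)|\le\tfrac1{10}\big(|s(w)|+|z(w)|\big).
\end{equation}

\begin{Lemma}\label{l.collar}
Let $D$ be a $u$-disc through a point $y\in W^{s,+}(\sigma)\cap N$. There are $z_1,c>0$, $\alpha\in(0,1)$ and a homeomorphism $\theta$ from $K\cap W\cap\{0<z<z_1\}$ onto a punctured neighborhood of $y$ in $K\cap D$ such that:
\begin{enumerate}
\item the orbit of $\theta(w)$ leaves $B$ at a point $\hat w$ of the plaque of $w$, and $|s(\hat w)|\le z(\hat w)$;
\item $z(w)\ge c\,d(\theta(w),y)^\alpha$.
\end{enumerate}
The map $\theta$ depends continuously on $(Y,y,D)$, and the constants are locally uniform.
\end{Lemma}

\begin{proof}
The strong stable leaves have codimension one in $W^s(\sigma)$, and the curve $W^{cu}\cap W^s_{loc}(\sigma)$ is transverse to them. After flowing $D$ forward, $y$ lies inside the cone $\{|s|<z\}$, on the local leaf of a point $y'$ of this curve. Let $D'\subset W^{cu}$ be a $u$-disc through $y'$. In $W^{cu}$, the point $\sigma$ is a saddle with a one-dimensional stable manifold. The flow therefore maps a punctured neighborhood of $y'$ in $D'$ homeomorphically onto $W\cap\{0<z<z_1\}$. Let $\theta$ be the inverse map followed by the stable holonomy from $D'$ to $D$. The invariance of the cone gives item~1.

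Choose $|\lambda_c|<a<b$, with $b$ smaller than the real parts of the eigenvalues on $E^u$. In the cone, $z$ decreases at exponential rate at most $a$, whereas the distance to $W^s_{loc}(\sigma)$ grows at rate at least $b$. This gives item~2 for $\hat w$, with $\alpha=a/b$, and then for $w$ by \eqref{e.plaque}.
\end{proof}

\subsection{Genericity}\label{s.generic}

Most arguments use only the following properties of $\Lambda$ and a periodic orbit $\gamma\subset\Lambda$.
\begin{itemize}
\item[(H1)] $\Lambda_Y$ is a chain-recurrence class for every $Y$ close to $X$.
\item[(H2)] $\Lambda\subset\overline{W^s(\gamma)}$.
\item[(H3)] $W^u(\gamma)$ meets every active side. Every non-empty compact invariant subset of $\Lambda$ without singularities has a point $x$ such that $W^u(\gamma)$ meets $W^{ss}(x)$.
\end{itemize}
Under (H1), an intersection of $W^u(\gamma)$ with $W^s(\Lambda_Y)$ belongs to $\Lambda_Y$. The intersections in (H3) are thus transverse. Together with upper semi-continuity, this shows that the active sides are the same for all $Y$ near $X$.

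Let $\chi_1\le\dots\le\chi_k$ be the positive Lyapunov exponents of a periodic orbit $\gamma'\subset\Lambda_Y$, and put $\chi_0=0$, $\chi_{k+1}=\infty$. If $\chi_i<\chi_{i+1}$ and $x\in W^s(\gamma')$, let $E_i(x)\subset T_xM$ be the space of vectors whose forward exponent is at most $\chi_i$. It has dimension $d_s+1+i$ and varies continuously on compact parts of $W^s(\gamma')$. Recall that the \emph{linear Poincar\'e flow} is the flow induced by $D\varphi_t$ on $TM/\RR Y$ over the regular points.

\begin{Proposition}\label{p.generic}
For generic $X$ and any singular class $\Lambda$, there are $1\le j\le k$ and periodic orbits $\gamma=\gamma_0,\dots,\gamma_{j-1}$ in $\Lambda$ such that (H1)--(H3) hold, and:
\begin{itemize}
\item[(G1)] $\gamma$ satisfies $\chi_1<\chi_2$, and has a homoclinic orbit outside the strong unstable manifold associated with $\chi_2,\dots,\chi_k$.
\item[(G2)] For $1\le i<j$, the orbit $\gamma_i$ satisfies $\chi_{i-1}<\chi_i=\chi_{i+1}<\chi_{i+2}$, and the two middle multipliers are not real. There is $y_i\in W^u(\gamma_i)\cap W^s(\gamma_{i-1})$ such that the backward iterates of $E_i(y_i)$ accumulate only on spaces lying between the bundles $E_{i-1}$ and $E_{i+1}$ of $\gamma_i$.
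\item[(G3)] If $j<k$, the linear Poincar\'e flow over the periodic orbits of $\Lambda_Y$ has a dominated splitting whose dominating bundle has dimension $k-j$, with constants uniform over all these orbits and all $Y$ near $X$.
\end{itemize}
\end{Proposition}

\begin{proof}
We use the following generic consequences of the connecting lemma for pseudo-orbits; see \cite{BC} and \cite[Proposition 2.1]{CY}. Critical elements are hyperbolic and dense in the chain-recurrent set. An isolated class satisfies (H1). A class that contains a periodic orbit is its homoclinic class, and its periodic orbits of a given index are homoclinically related. Finally, $W^u(\gamma)\cap W^s_{loc}(\sigma)$ accumulates on every point of $\Lambda\cap W^s_{loc}(\sigma)$. These give periodic orbits in $\Lambda$, and (H1), (H2) and the first part of (H3) for each of them. The second part follows by shadowing a recurrent point of the hyperbolic set with a periodic orbit and applying the inclination lemma.

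For the rest, we use that a generic field avoids the boundaries of any countable family of open or closed sets. Countably many neighborhoods $U$ and $\cU$ suffice to treat all classes.

The linear Poincar\'e flow over the periodic orbits of $\Lambda$ is a bounded periodic linear system with transitions, in the sense of \cite{BDP}. Such a system has arbitrarily small perturbations with a periodic orbit whose multipliers are positive and simple. If it has no dominated splitting of index $m$, it has arbitrarily small perturbations with non-real multipliers in positions $m,m+1$, of modulus different from the others \cite[Lemma 4.16 and Proposition 2.4]{BDP}. These perturbations are realized by vector fields, by Franks' lemma \cite{BGV}. Since the resulting orbits persist, they exist for generic $X$.

Let $j$ be the least positive integer for which there is a dominated splitting of index $d_s+j$, with $j=k$ if there is none. We obtain the orbits $\gamma_i$. The conditions on homoclinic and heteroclinic orbits in (G1) and (G2) are open. They are also dense, by a local perturbation of the position or of the derivative at one point of such an orbit. Lastly, all periodic orbits of $\Lambda_Y$ persist, so domination with given constants is a closed condition on $Y\in\cU$. For generic $X$ it therefore holds on a neighborhood.
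\end{proof}

\section{Distance to the stable set}

\subsection{Expansion of the distance}

Let $B'\subset B$ be the open box of half the size, and let $R$ be $U$ minus all the boxes $B'$. Given $T>0$ and $x\in R$ near $\Lambda$, we define a \emph{successor} $x^+\in R$ and a number $\delta(x)$.
\begin{itemize}
\item[--] If $\varphi_T(x)\in R$, then $x^+=\varphi_T(x)$ and $\delta(x)=\infty$.
\item[--] If $\varphi_T(x)$ is in the box $B'$ of $\sigma$, then $\delta(x)=d\big(x,\varphi_{-T}(W^s_{loc}(\sigma))\big)$. When $\delta(x)>0$, the successor is the point where the orbit of $\varphi_T(x)$ leaves $B$.
\end{itemize}

\begin{Lemma}\label{l.expansion}
For any $L>1$ there are $T,\eps_0>0$ and a neighborhood $N_0$ of $\Lambda$ such that, for $Y$ close to $X$, any saturated set $F$ and any $x\in R\cap N_0$ with $\delta(x)>0$,
\[d(x^+,F)\ge\min\{L\,d(x,F),\ L\,\delta(x),\ \eps_0\}.\]
\end{Lemma}

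\begin{proof}
Here $c$ denotes positive constants independent of $T$. We choose $T$ first, and then $N_0$, the neighborhood of $X$ and $r_0>0$ small. Let $0<r<\min\{d(x,F),\delta(x),r_0\}$. Take a $u$-disc $D$ of radius $r$ centered at $x$ and almost orthogonal to $Y$.

If $\varphi_T(x)\in R$, let $G$ be the Poincar\'e map from $D$ to the normal section at $x^+$. Otherwise $\varphi_T(D)\subset B\setminus W^s_{loc}(\sigma)$, and we let $G\colon D\to\Sigma$ be the exit map. In both cases $G$ is defined on all of $D$, the orbits stay in $U$, and the transit times exceed $T-1$. Area expansion gives
\[|Y(G(w))\wedge DG(w)v|\ge e^{\lambda(T-1)}|Y(w)\wedge v|\qquad(v\in T_wD).\]
On $D$ and on the target section, $|Y|$ is bounded below, and the section is uniformly transverse to $Y$. Hence $G$ expands lengths by at least $ce^{\lambda T}$.

Saturate $G(D)$ by the flow during a small fixed time. The result is immersed, tangent to $\cC$ and disjoint from $F$. The intrinsic distance from $x^+$ to its boundary is at least $r'=c\min\{e^{\lambda T}r,1\}$. So it contains a graph of small slope over a ball of radius $cr'$ in the center-unstable direction. If $w\in F$ is closer to $x^+$ than a small fixed multiple of $r'$, then $W^{ss}_{loc}(w)$ meets this graph, which is impossible. Thus $d(x^+,F)\ge c\min\{e^{\lambda T}r,1\}$. Take $T$ with $ce^{\lambda T}\ge L$, and $\eps_0=\min\{c,Lr_0\}$.
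\end{proof}

We fix a large $L$, depending only on the boxes, and assume that $\Lambda_Y\subset N_0$ for $Y\in\cU$. From here to the end of Section~\ref{s.two} we assume (H1)--(H3).

\subsection{Moving the unstable manifold of a singularity}

We regard a function on $S$ as a function of $u$, so that it is defined on $\Sigma$. Distances in $\Sigma$ are measured in the chart.

\begin{Lemma}\label{l.push}
Let $Y_0\in\cU$ and let $a\colon S\to[-1,1]$ be continuous. There are a smooth field $V$ and $\eps_1>0$ such that, for $Y$ close to $Y_0$ and $0<\eps\le\eps_1$, the field $Z=Y+\eps V$ satisfies:
\begin{enumerate}
\item $|s_Z-s_Y|\le\eps/10$ and $|z_Z-z_Y+\eps a|\le\eps/10$ on $\Sigma$;
\item near $S$, each point of $\Lambda_Z\cap\Sigma$ is within $\eps/10$ of $K_Y\cap\Sigma$, and each point of $\Lambda_Y\cap\Sigma$ is within $\eps/10$ of $K_Z\cap\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
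Work first with $Y_0$. Take $t_0$ such that $\varphi_{-t}(S)\subset B'$ for $t\ge t_0$. The compact set $\varphi_{[-t_0-1,-t_0]}(S)$ has a neighborhood $O\subset B'$ whose closure misses $W^s_{loc}(\sigma)$ and $\varphi_{[0,T]}(R)$. Let $v$ be the field $a\,\partial_z$ on $\Sigma$, multiplied by a cutoff function which equals $1$ on $S$ and is supported very near $S$. Let $\beta$ be a continuous probability density supported in $[t_0,t_0+1]$. The formula
\[V_0(\varphi_{-t}(w))=\beta(t)\,D\varphi_{-t}\,v(w)\]
defines a continuous field supported in $O$. Let $V$ be a smooth $C^0$-approximation of $V_0$, also supported in $O$.

By variation of constants, the derivative in $\eps$ of the exit point of an orbit that crosses $O$ is close to $v$. This derivative is continuous in $(Y,\eps)$, and item~1 follows. Moreover, the successors of any $x\in R\cap N_0$ for $Y$ and for $Z$ are at distance at most $C\eps$, where $C$ depends only on the boxes.

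Let $F=\overline{W^s(\Lambda_Y)}$, for the field $Y$. It contains the stable manifolds of the singularities, so $\delta\ge d(\cdot,F)$. Let $r$ be the maximum of $d(\cdot,F)$ on $\Lambda_Z\cap R$. By (H2), $r<\eps_0/2$ if $\cU$ is small. Suppose that $r>0$, and apply Lemma~\ref{l.expansion} at a point of maximum. Its $Z$-successor is in $\Lambda_Z\cap R$, hence
\[r\ge\min\{Lr,\eps_0\}-C\eps.\]
For small $\eps$ this gives $r\le C\eps/(L-1)$. As $L$ is large, projecting to $\Sigma$ along the flow proves half of item~2. Exchange $Y$ and $Z$ for the other half.
\end{proof}

\begin{Corollary}\label{c.heights}
Suppose that the side $+$ is active. There is $\eps_1>0$ such that, for all $Y$ near $X$ and $0<\eps\le\eps_1$, the set $\Lambda_Y\cap\Sigma$ has a point where $|s|\le z$ and $\eps/4\le z\le4\eps$.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{l.push} with $Y_0=X$ and $a=1$. By (H1), $S_Z$ meets $\Lambda_Z$. We get a point of $K_Y\cap\Sigma$ where $|s_Y|\le0.3\,\eps$ and $|z_Y-\eps|\le0.3\,\eps$. By \eqref{e.plaque}, its projection $w\in K_Y\cap W$ has $z(w)\in[\eps/2,2\eps]$. By (H3), we may apply Lemma~\ref{l.collar} to a disc in $W^u(\gamma)$. Then $\hat w\in W^u(\gamma)\cap K_Y\subset\Lambda_Y$ is the required point.
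\end{proof}

\section{Density of the invariant manifolds}

\begin{Theorem}\label{t.stable}
For every $Y$ close to $X$, one has $\Lambda_Y\subset\overline{W^s(\gamma_Y)}$.
\end{Theorem}

\begin{proof}
Let $F=\overline{W^s(\gamma_Y)}$, and let $r$ be the maximum of $d(\cdot,F)$ on $\Lambda_Y\cap R$, attained at $x$. By (H2), $r\to0$ as $Y\to X$. It suffices to prove that $r=0$, so suppose that $r>0$. All constants below are independent of $Y$.

Since $d(x^+,F)\le r$, Lemma~\ref{l.expansion} forces $\delta(x)<r/2$. Thus there is $y\in\varphi_{-T}(W^s_{loc}(\sigma))$ with $d(x,y)<r/2$, and so $d(y,F)>r/2$. As $Y\to X$, such points accumulate on the compact set $\Lambda\cap R\cap\varphi^X_{-T}(W^s_{loc}(\sigma))$. Hence $y$ lies on an active side, say $+$, and Lemma~\ref{l.collar} applies at $y$ with uniform constants. The map $\theta$ preserves $F$, so
\[F\cap W\cap\{0<z<\zeta\}=\emptyset,\qquad\text{where }\zeta=\min\{c(r/2)^\alpha,z_1\}.\]
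Take the point $w$ given by Corollary~\ref{c.heights} for $\eps=\min\{\zeta/10,\eps_1\}$. By \eqref{e.plaque}, a point of $F\cap\Sigma$ within $z(w)/10$ of $w$ would project to $F\cap W\cap\{0<z<\zeta\}$. Therefore
\[r\ge d(w,F)\ge c'\min\{r^\alpha,1\}.\]
As $\alpha<1$, this is impossible for small $r>0$.
\end{proof}

We reduce $\cU$ accordingly. For a $u$-disc $D\subset W^u(\gamma)$, the set $K\cap D$ lies in $\Lambda_Y$. So transverse intersections with $W^s(\gamma)$ are dense in $K\cap\operatorname{int}D$, and this set varies lower semi-continuously with $Y$. By Lemma~\ref{l.collar}, the same holds near $S$ for $K\cap W^+$ when the side $+$ is active.

\begin{Proposition}\label{p.structure}
For $Y$ close to $X$, all periodic orbits of $\Lambda_Y$ are homoclinically related. The class $H(\gamma_Y)$ contains the singularities of $\Lambda_Y$ and all points of $\Lambda_Y$ outside their unstable manifolds.
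\end{Proposition}

\begin{proof}
We follow \cite[Section 3]{CY}. Let $\Omega_Y$ be the invariant set of points $x\in\Lambda_Y$ such that $W^{ss}(x)$ meets $W^u(\gamma)$. These intersections are transverse, so this is an open condition on pairs $(Y,x)$ with $x\in\Lambda_Y$. By (H3), $\Omega_Y$ contains $\Lambda_Y\cap W^s(\sigma)\setminus\{\sigma\}$ for each $\sigma$.

For $Y$ near $X$, every non-empty compact invariant subset of $\Lambda_Y$ without singularities meets $\Omega_Y$. Otherwise a Hausdorff limit $A\subset\Lambda$ of counterexamples misses $\Omega_X$. By (H3), $A$ contains a singularity $\sigma$. The approximating orbits enter the box before approaching $\sigma$. Hence $A$ contains a regular point of $W^s(\sigma)$, a contradiction.

In particular $W^u(\gamma)$ meets the stable manifold of each periodic orbit in $\Lambda_Y$ transversely. Theorem~\ref{t.stable} gives the opposite intersection.

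Let $x\in\Lambda_Y$ lie outside the unstable manifolds of the singularities. Either $\alpha(x)$ has no singularity, or it contains a regular point of some $W^s(\sigma)$. In both cases it meets $\Omega_Y$. So for arbitrarily large $t$, the leaf $W^{ss}(\varphi_{-t}(x))$ meets $W^u(\gamma)$ at a bounded distance from $\varphi_{-t}(x)$ along the leaf. Flowing forward, we see that $x$ is a limit of points of $W^u(\gamma)\cap\Lambda_Y$. These lie in $H(\gamma)$ by Theorem~\ref{t.stable}. By (H3), the singularities are also such limits.
\end{proof}

It remains to examine $S\cap K=S\cap\Lambda_Y$. Given an active side $+$, a point of $S\cap K$ is a \emph{contact point} for this side if it is not accumulated by $K\cap W^+$.

\begin{Corollary}\label{c.contact}
If some point is a contact point for all the active sides of a singularity, then $\Lambda_Y$ is not transitive. Otherwise $\Lambda_Y=H(\gamma_Y)$.
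\end{Corollary}

\begin{proof}
Suppose that the side $+$ is active and that $w_n\in K\cap W^+$ tend to $x\in S$. Apply Lemma~\ref{l.collar} to a disc in $W^u(\gamma)$. The points $\hat w_n$ belong to $H(\gamma)$ and tend to $x$. With Proposition~\ref{p.structure}, this proves the second assertion.

Conversely, let $w\in\Lambda_Y\cap\Sigma\setminus S$ be close to $S$. Its orbit entered $B$ near $\Lambda_Y\cap W^s_{loc}(\sigma)$, hence near an active side, say $+$. Then $|s(w)|\le z(w)$, and $\pi(w)\in K\cap W^+$. So if $x$ is a contact point for all active sides, a neighborhood of $x$ in $\Lambda_Y\cap\Sigma$ is contained in $S$. A dense forward orbit would meet this neighborhood infinitely often, but each orbit meets $S$ at most once.
\end{proof}

\section{Contact points and connectedness}

In this section we also assume that $\chi_1<\chi_2$ for $\gamma$, and we fix an active side $+$. An \emph{island} for $Y$ is an open set $O\subset\Sigma$ such that
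\[K\cap W^+\cap O\ne\emptyset\qquad\text{and}\qquad K\cap(W^+\cup S)\cap\partial O=\emptyset.\]
For small $\zeta>0$, let $\cI_\zeta$ be the set of $Y\in\cU$ having an island with $\overline O\subset\{|z|<\zeta\}$. It is open, by the semi-continuity properties of $K$.

\begin{Theorem}\label{t.islands}
For every small $\zeta>0$:
\begin{enumerate}
\item each $Y\in\cU$ with a contact point belongs to $\overline{\cI_\zeta}$;
\item the smooth fields with a contact point are dense in $\cI_\zeta$.
\end{enumerate}
\end{Theorem}

\subsection{From a contact point to an island}

\begin{proof}[Proof of item 1]
Let $x$ be a contact point. Take a small ball $O\subset\Sigma$ centered at $x$ such that $K_Y\cap W^+$ misses a neighborhood of $\overline O$. By \eqref{e.plaque},
\begin{equation}\label{e.below}
z_Y\le|s_Y|/9\quad\text{on $K_Y\cap\Sigma$, near $S\cap\overline O$.}
\end{equation}
Apply Lemma~\ref{l.push} with $Y_0=Y$, taking $a=-1$ near $x$ and $a=1$ near $S\cap\partial O$. We claim that $O$ is an island for $Z=Y+\eps V$ when $\eps$ is small.

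Some point of $K_Z\cap\Sigma$ is within $\eps/10$ of $x$. At that point $z_Z\ge0.7\,\eps$ and $|s_Z|\le0.3\,\eps$. It projects to $K_Z\cap W_Z^+\cap O$.

Suppose that $K_Z\cap(W^+_Z\cup S_Z)$ meets $\partial O$ for arbitrarily small $\eps$. By upper semi-continuity these intersections approach $S\cap\partial O$. If such a point $w$ is not in $S_Z$, replace it by $\hat w$, using a disc in $W^u(\gamma)$. We obtain a point of $\Lambda_Z$ close to $S\cap\partial O$ where $|s_Z|\le z_Z=:b$. By Lemma~\ref{l.push}, a nearby point of $K_Y\cap\Sigma$ has $z_Y\ge b+0.7\,\eps$ and $|s_Y|\le b+0.3\,\eps$. This contradicts \eqref{e.below}.
\end{proof}

\subsection{Unfolding a connection}\label{s.unfold}

One cannot prove item~2 by simply moving $S$ across the island, since the perturbation could join the island to the rest of $K$. Instead we transport the island to $W^u(\gamma)$ and pull it back along a connection from $\sigma$ to $\gamma$.

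Let $q\in\gamma$ and let $f$ be the second return map to a small section at $q$. Its weakest unstable multiplier is simple and positive. Let $D_0$ be a small unstable disc of $q$. It carries a strong unstable foliation of codimension one. Let $h\colon D_0\to\RR$ be the projection along the leaves to a transverse segment. The function $h$ is continuous and depends continuously on $Y$. If $k=1$, it is a coordinate on $D_0$.

Let $x\in W\cap W^s(\gamma)$ be near $S$. The line $E_1(x)\cap T_xW$ has a unit vector $e(x)$ whose iterates point towards increasing $h$. Follow the orbit of $x$ to the section, and then apply $f^n$. By the inclination lemma, a neighborhood of $x$ in $W$ is sent onto a disc $C^1$-close to $D_0$. The stable holonomy, followed by the inverse of this map, gives an embedding
\[\iota_n\colon K\cap D_0\to K\cap W.\]
It is open on $K\cap\operatorname{int}D_0$, depends continuously on the field, and its image shrinks to $x$ as $n\to\infty$.

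\begin{Lemma}\label{l.align}
Let $c>0$. As $n\to\infty$, the direction of $\iota_n(w')-\iota_n(w)$ tends to $e(x)$, uniformly over the pairs with $h(w')-h(w)\ge c$. The convergence is uniform over small compact families of fields, $x$ being replaced by its continuation.
\end{Lemma}

\begin{proof}
In a chart at $q$, the map $f$ is $C^1$-close to a linear map with a dominated splitting $E^s\oplus E^1\oplus E^{uu}$, where $E^1$ is the weakest unstable line. So chords between nearby orbits satisfy the same cone estimates as tangent vectors.

The points $w,w'$ lie on different strong leaves. For large $m$, depending only on $c$, the chord from $f^{-m}(w)$ to $f^{-m}(w')$ is thus close to the positive direction of $E^1$. For large $n$, the same holds for the chord between the iterates of $\iota_n(w)$ and $\iota_n(w')$ at step $n-m$. At all earlier steps, the chord lies in the backward invariant cone around $E^s\oplus E^1$. It also lies in the unstable cone, because its endpoints lie on an iterate of $W$. Its $E^1$-component therefore stays positive.

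Any limit of the initial directions is then a unit vector tangent to $W$ whose iterates near $q$ all lie in the cone around $E^s\oplus E^1$, with positive $E^1$-component. The only such vector is $e(x)$. The same argument applies along a convergent sequence of fields.
\end{proof}

A point $x\in S\cap W^s(\gamma)$ is a \emph{connection}. It is \emph{positive} or \emph{negative} according to the sign of $dz(e(x))$, when this is non-zero. Choose a smooth field $V$, supported near a point of the forward orbit of $x$ away from the boxes, that moves this piece of $W^s(\gamma)$ across $S$. For $Y_t=Y+tV$, the continuation $x_t\in W\cap W^s(\gamma)$ then satisfies $t\,z(x_t)>0$ for small $t\ne0$. We call $(Y_t)$ an \emph{unfolding}.

Fix $c>0$ and a small $\tau>0$, and then take $n$ large. By Lemma~\ref{l.align}, the function $g_t=z\circ\iota_n$ on $K_{Y_t}\cap D_0$ has the following properties for $|t|\le\tau$:
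\begin{equation}\label{e.sweep}
g_{-\tau}<0<g_\tau,\qquad h(w')-h(w)\ge c\ \Longrightarrow\ \pm\big(g_t(w')-g_t(w)\big)>0,
\end{equation}
where $\pm$ is the sign of the connection.

We say that $Y$ has a \emph{peak} if there is an open set $P\Subset\operatorname{int}D_0$ with
\[\max_{K\cap\overline P}h>\max_{K\cap\partial P}h\qquad(\max\emptyset=-\infty).\]
A \emph{pit} is a peak of $-h$. Both conditions are open in $\cU$.

\begin{Lemma}\label{l.first}
Suppose that $Y$ has a peak and a positive connection, or a pit and a negative connection. Then $Y_t$ has a contact point for arbitrarily small values of $|t|$.
\end{Lemma}

\begin{proof}
Consider the first case; for the second, replace $h$ by $-h$. Choose $c$ and $\tau$ such that the two maxima defining the peak differ by at least $c$ for $|t|\le\tau$. Let $t_*$ be the least $t\in[-\tau,\tau]$ such that $g_t\ge0$ at some point $w\in K_{Y_t}\cap\overline P$. It exists by upper semi-continuity, and $t_*>-\tau$. By lower semi-continuity, $g_{t_*}\le0$ on $K\cap P$. By \eqref{e.sweep} it follows that $w\notin\partial P$. So $w\in P$ and $g_{t_*}(w)=0$. The set $\iota_n(K\cap P)$ is a neighborhood of $\iota_n(w)\in S$ in $K\cap W$, and it misses $W^+$.
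\end{proof}

\subsection{From an island to a contact point}

\begin{proof}[Proof of item 2 of Theorem~\ref{t.islands}]
Suppose that a non-empty open set $\cV\subset\cI_\zeta$ contains no smooth field with a contact point. We may assume that the same $O$ is an island for all $Y\in\cV$.

By (H3), there is $y\in\operatorname{int}D_0\cap W^{s,+}(\sigma)$. Let $\theta$ be given by Lemma~\ref{l.collar} for a small neighborhood $D\subset\operatorname{int}D_0$ of $y$ that meets each orbit at most once. We take $\zeta<z_1$, and normalize $h$ so that $h(y)=0$. Put
\[A_Y=\theta(K\cap W^+\cap O)\cup\{y\}.\]
Since $O$ is an island, $A_Y$ is compact and depends continuously on $Y\in\cV$. The set $A_Y\setminus\{y\}$ is non-empty and open in $K\cap D_0$. We need three observations.

(a) Let $A\subset K\cap\operatorname{int}D_0$ be compact, and let $p\in A$ be such that $A\setminus\{p\}$ is open in $K\cap D_0$. If $\max_Ah>h(p)$, there is a peak. Indeed, take $b$ between these two values, and intersect $\{h>b\}$ with a small neighborhood of $A\cap\{h\ge b\}$. Likewise, if $\min_Ah<h(p)$, there is a pit.

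(b) Let $p\in A_Y\setminus\{y\}$ lie in $W^s(\gamma)$ or in $W^s(\sigma)$, with $h(p)=0$. An arbitrarily small perturbation gives $h(p)$ any prescribed sign. Indeed, perturb near a point of the orbit of $y$ close to $\sigma$, away from the closure of the orbit of $p$. This moves $y$ in $D_0$ in any chosen direction, and changes neither $p$ nor the foliation of $D_0$.

(c) Let $x\in S\cap K$. Then $Y$ is approximated by smooth fields having a positive or negative connection near $x$. By Theorem~\ref{t.stable}, $x\in W^u(\sigma)\cap\overline{W^s(\gamma)}$. Hayashi's connecting lemma \cite{H,WX} then gives a small perturbation, supported along a finite piece of the forward orbit of $x$, for which $x\in W^s(\gamma)$. A perturbation of the derivative along this orbit makes $dz(e(x))\ne0$. Finally, approximate an unfolding by a smooth family; it still contains a connection.

The set $A_Y\setminus\{y\}$ meets $W^s(\gamma)$. By (b), after reducing $\cV$ we have $\max_{A_Y}h\ge c>0$ for all $Y\in\cV$. By (a), every $Y\in\cV$ has a peak. No $Y\in\cV$ has a pit: otherwise (c) and Lemma~\ref{l.first} would give a smooth field in $\cV$ with a contact point, whatever the sign of the connection. We reach a contradiction by constructing a pit.

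If $K\cap S\cap O$ is empty, then $A_Y\setminus\{y\}$ is compact and open in $K\cap D_0$, which gives a pit. Otherwise (c) gives a smooth $Y\in\cV$ with a connection in $O$. By Lemma~\ref{l.first}, this connection is negative.

Consider an unfolding in $\cV$ satisfying \eqref{e.sweep}, with the image of $\iota_n$ contained in $O$. The function $m(t)=\min_{A_{Y_t}}g_t$ is continuous and changes sign. Let $t_*$ be its largest zero in $[-\tau,\tau]$. Since the connection is negative, \eqref{e.sweep} gives $g_{t_*}(y)>m(t_*)=0$. Hence, for $t$ near $t_*$, the point
\[p_t=\theta(\iota_n(y))\in(A_{Y_t}\setminus\{y\})\cap W^s(\sigma)\]
is well defined and continuous in $t$.

If $h(p_{t_*})\le0$, then (b) and (a) give a pit for $Y_{t_*}$ or for a nearby field. Suppose that $h(p_{t_*})>0$. For $t>t_*$ the set $A'_t=\theta(\iota_n(A_{Y_t}))$ is well defined and compact, and $A'_t\setminus\{p_t\}$ is open in $K\cap D_0$. As $t\downarrow t_*$ we have $m(t)\to0$, so $A_t'$ contains points tending to $y$. Thus $\min_{A_t'}h<h(p_t)$ for $t$ close to $t_*$, and (a) gives a pit.
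\end{proof}

\section{Two-sided singularities}\label{s.two}

If $x$ is a contact point for both sides, then $K\cap W$ is contained in the hypersurface $S$ near $x$. We show that $K$ has too many tangent directions for this to happen.

For $x\in W^u(\sigma)\cap\Lambda_Y$, let $\Pi_x=E^{ss}(x)\oplus T_xW^u(\sigma)$. This field of hyperplanes is invariant, and it is continuous on $S\cap K$. We consider the following condition.
\begin{itemize}
\item[(T)] For $Y$ near $X$, every singularity $\sigma\in\Lambda_Y$ and every $x\in W^u(\sigma)\cap W^s(\gamma_{j-1})$, one has $E_j(x)\not\subset\Pi_x$.
\end{itemize}

\begin{Lemma}\label{l.T}
Condition (T) holds in the setting of Proposition~\ref{p.generic}.
\end{Lemma}

\begin{proof}
If $j=k$, then $E_j(x)=T_xM$. Let $j<k$ and $x\in S$. Unfold this connection towards an active side, so that $x_t\in K\cap W^+$. The points $\hat x_t$ lie in $H(\gamma_{Y_t})$ and tend to $x$. By (G3), the linear Poincar\'e flow along the orbit of $x$ therefore has a dominated splitting $N^w\oplus N^{uu}$ with $\dim N^w=d_s+j$. The forward orbit tends to $\gamma_{j-1}$, so $N^w(x)=E_j(x)/\RR Y$.

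Suppose that $E_j(x)\subset\Pi_x$. Then some $v\in N^{uu}(x)$ lies outside $\Pi_x/\RR Y$. The exponent of $TM/\Pi$ at $\sigma$ is $\lambda_c<0$, so the backward iterates of $v$ tend to infinity. By domination, the same holds for every non-zero vector of $N^w(x)\oplus\RR v$, a space of dimension $d_s+j+1$. On the other hand, the vectors of $T_xW^u(\sigma)/\RR Y$, a space of dimension $k-1$, have bounded backward iterates. This is impossible in $T_xM/\RR Y$, which has dimension $d_s+k$.
\end{proof}

\begin{Theorem}\label{t.two}
Assume (G1), (G2) and (T). Let $Y$ be close to $X$, and of class $C^2$ if $j>1$. Then no point is a contact point for both sides of a two-sided singularity.
\end{Theorem}

\begin{proof}
Otherwise there is an open set $W'\subset W$ with $\emptyset\ne K\cap W'\subset S$. By Theorem~\ref{t.stable} and Proposition~\ref{p.structure}, each $W^s(\gamma_i)$ meets $W'$. We prove by induction on $0\le i<j$ that
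\begin{equation}\label{e.induction}
E_{i+1}(x)\subset\Pi_x\qquad\text{for all }x\in W'\cap W^s(\gamma_i).
\end{equation}
For $i=j-1$ this contradicts (T).

Let $i=0$. By (G1), there is $w\in K\cap D_0$ with $h(w)\ne h(q)$. For large $n$, the points $\iota_n(q)=x$ and $\iota_n(w)$ belong to $S$. Lemma~\ref{l.align} gives $e(x)\in T_xS$. Since $E_1(x)=E^{ss}(x)\oplus\RR Y(x)\oplus\RR e(x)$, this proves \eqref{e.induction}.

Let $i\ge1$. We transport $W'$ and $\Pi$ by the flow to a section at $q_i\in\gamma_i$, and work modulo the flow direction. Let $f$ be the return map, $A=Df(q_i)$ and $m=d_s+i$. Let $\hat A$ be $\bigwedge^mA^{-1}$ divided by its spectral radius. By (G2), the eigenvalues of $\hat A$ of modulus one form a single simple non-real pair. The corresponding plane $P$ consists of the $m$-vectors that represent spaces between $E_{i-1}(q_i)$ and $E_{i+1}(q_i)$. In particular the positive powers of $\hat A$ are bounded.

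Fix a small $\eta>0$. Replace $x$ by a forward iterate and $y_i$ by a backward iterate, both $\eta$-close to $q_i$ in its local invariant manifolds. By (G2), we may assume that a unit $m$-vector $\omega$ representing $E_i(y_i)$ is $\eta$-close to $P$. The inclination lemma gives, for all large $n$, a point $x_n\in W'\cap W^s(\gamma_{i-1})$ whose first $n$ iterates stay near $q_i$, with
\[x_n\to x,\qquad f^n(x_n)\to y_i,\qquad E_i(f^n(x_n))\to E_i(y_i).\]
These orbit segments approach $q_i$ exponentially from both ends. Since $f$ is $C^2$, we have $\sum_{l=0}^n\|Df(f^l(x_n))-A\|=O(\eta)$. As the powers of $\hat A$ are bounded, it follows that
\[E_i(f^l(x_n))\quad\text{is represented by}\quad\hat A^{\,n-l}\omega+O(\eta),\qquad0\le l\le n.\]

This has two consequences when $\eta$ is small. First, $\hat A$ has no invariant line in $P$, so $E_i(x_n)$ and $E_i(x_{n+1})$ stay a definite distance apart. The sequence $E_i(x_n)$ thus has two distinct limit spaces. Second, all forward iterates of a limit space lie in a narrow cone around $E_{i+1}(q_i)$. Each limit space is therefore a hyperplane of $E_{i+1}(x)$, and two of them span $E_{i+1}(x)$. By the induction hypothesis and the continuity of $\Pi$, they lie in $\Pi_x$.
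\end{proof}

\section{Singular horseshoes}

We attach a singularity to a blender, in the sense of Bonatti and D\'\i az \cite{BD}. There are two models, a one-sided one and a two-sided one. Let $d=\dim M\ge4$.

\subsection{Construction}

Let $Q=[-2,2]^2$, with coordinates $(a,b)$, and let $\Delta$ be the closed unit ball of $\RR^{d-3}$, with coordinate $s$. Choose disjoint closed balls $\Delta_0,\Delta_1,\Delta_2$ of radius $1/10$ in its interior. Put $\eta=1/100$ and
\[g_0(a,b)=\Big(\frac{3a-1}4,\frac b{10}-1\Big),\qquad g_1(a,b)=\Big(\frac{3a+1}4,\frac b{10}+1\Big),\]
\[p_\pm=(0,\pm\tfrac14),\qquad Q_\pm=p_\pm+\{|a|\le\tfrac92\eta,\ |b|\le\tfrac{81}2\eta^2\}.\]
The rectangles $g_0(Q),g_1(Q),Q_+,Q_-$ are disjoint and lie in the interior of $Q$.

In a ball of $M$, place a section $\Sigma_0=\Delta\times Q$. Away from it, place the box $\{|s|\le1,|z|\le3,|u_1|\le1,|u_2|\le2\}$ with the linear field
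\[\dot s=-3s,\qquad\dot z=-z/2,\qquad\dot u_1=u_1,\qquad\dot u_2=2u_2.\]
Its singularity is $\sigma$. Add flow tubes, with transit time one, that realize the following maps:
\begin{itemize}
\item[--] from $\Delta\times g_i(Q)$ onto $\Delta_i\times Q$, acting by $g_i^{-1}$ on the second factor, for $i=0,1$;
\item[--] from $\Delta\times Q_\pm$ onto $\{z=\pm3,\ |u_1|,|u_2|\le\frac12\}$, by $u_1=a/(9\eta)$ and $u_2=(b\mp\frac14)/(81\eta^2)$;
\item[--] from $\{u_1=1,\ (z,u_2)\in Q\}$ onto $\Delta_2\times Q$, by $(a,b)=(z,u_2)$.
\end{itemize}
Each map acts on $s$ by a similarity, chosen to give the correct orientation. The tubes are obtained by thickening disjoint arcs, as for the geometric Lorenz flow. In the one-sided model we omit the tube from $\Delta\times Q_-$.

Let $X_0$ be the resulting smooth field, and $\Lambda$ its maximal invariant set in the union of the box and the tubes. The set $\Lambda$ lies in the interior of this union, so it is locally maximal. The return map to $\Sigma_0$ contracts $s$ by a factor at least $10$. It is a skew product over a map of $Q$ whose inverse branches are $g_0$, $g_1$ and
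\[g_\pm(a,b)=p_\pm+(\eta a^2,\ \eta^2a^4b),\qquad\pm a>0.\]
The maps $g_\pm$ are $\frac1{10}$-Lipschitz, and they extend to $\{a=0\}$ with value $p_\pm$. The manifold $W^u(\sigma)$ first meets $\Sigma_0$ along a segment over $\{a=0\}$.

By Wilson and Yorke \cite{WY}, near a locally maximal set there is a smooth function $\ell$ that vanishes on the set and satisfies $X_0\ell<0$ outside it. Extend $\ell$ to $M$ so that its critical points outside $\Lambda$ are non-degenerate, with non-zero critical values. Put $X=\beta X_0-(1-\beta)\nabla\ell$, where the cutoff $\beta$ equals $1$ near $\Lambda$ and has small support. Then $\ell$ decreases strictly along all regular orbits outside $\Lambda$. Hence, for $Y$ near $X$, the chain-recurrent set consists of finitely many hyperbolic singularities and of classes contained in $\Lambda_Y$.

The fields $Y$ and $X_0+(Y-X)$ agree near $\Lambda$ and have the same set $\Lambda_Y$. We use the return map of the latter to find orbits in $\Lambda_Y$. Let $\gamma$ be the periodic orbit over the fixed point $q_0$ of $g_0$.

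\subsection{Properties}

\begin{Proposition}\label{p.model}
In both models, $\Lambda$ is a singular class of topological dimension one. It satisfies (H1)--(H3), (G1), and (T) with $j=1$.
\end{Proposition}

\begin{proof}
\emph{Singular hyperbolicity.} The $s$-directions form a continuous invariant bundle $E^{ss}$ over $\Lambda$. The directions of $b$ and $u_2$ form another one, $E^{uu}$. At $\sigma$ the exponents are $-3<-\frac12<1<2$. At each return to $\Sigma_0$, the coordinate $a$ is expanded by at least $4/3$, and the $b$-direction at least twice as much. So any other ergodic measure has a negative exponent on $E^{ss}$, exponents $0<\chi_1$ on $TM/(E^{ss}\oplus E^{uu})$, and an exponent $\chi_2>\chi_1$ on $E^{uu}$.

A continuous subadditive cocycle whose growth rate is negative for every ergodic measure is uniformly negative at large times \cite{S}. Thus these inequalities give uniform domination between $E^{ss}$, the quotient and $E^{uu}$. The graph transform yields a dominated splitting $E^{ss}\oplus\widehat E\oplus E^{uu}$. For every ergodic measure the two smallest exponents on $E^{cu}=\widehat E\oplus E^{uu}$ have positive sum, so areas are uniformly expanded.

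The splitting persists on $\Lambda_Y$. At $x\in W^u(\sigma)\cap W^s(\gamma)$ we have $E_1(x)=E^{ss}\oplus\widehat E$ and $E^{uu}\subset T_xW^u(\sigma)$. This gives (T). The point $g_1(q_0)$ has $a=-\frac12$, whereas $q_0$ has $a=-1$. This gives (G1).

\emph{Properties (H2) and (H3).} Let $K_0\subset Q$ be the compact set of points over which forward orbits stay in the construction. Let $F_0\subset K_0$ be the closure of the set of iterated preimages of $q_0$. It contains the limit set of $g_0,g_1$, which projects onto $[-1,1]$ on the $a$-axis. Applying $g_\pm$, we see that $F_0$ contains those points $p_\pm$ that are used in the model.

Each $w\in K_0$ is $g(w')$ for some extended branch $g$ and some $w'\in K_0$. Join $w'$ to a nearest point of $F_0$ by a segment, and stop at $\{a=0\}$ if $g=g_\pm$ and the segment reaches that line. The image of this segment joins $w$ to $F_0$. Hence $d(w,F_0)\le\frac34d(w',F_0)$, and $F_0=K_0$. This proves (H2).

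The manifold $W^u(\gamma)$ contains a disc $\{s_0\}\times Q$, which meets every strong stable disc $\Delta\times\{w\}$. This proves (H3).

\emph{Property (H1).} By continuity, for $Y$ near $X$, the manifold $W^u(\gamma)$ meets $W^s(\sigma)$ and the strong stable leaf of each point of $\Lambda_Y\cap\Sigma_0$. For $x\in\Lambda_Y$, the set $\alpha(x)$ contains $\sigma$ or a point of $\Sigma_0$. So $x$ is chain-attainable from $\gamma$. With (H2), this shows that $\Lambda$ is a singular class, and Lemma~\ref{l.expansion} applies to it.

Call a curve in $\Sigma_0$ \emph{vertical} if it is a graph over $b\in[-\frac32,\frac32]$, of slope at most $10^{-3}$, contained in $\{|a|\le\frac12\}$. On the coordinate $a$, the map $g_0^{-1}$ sends $[-\frac12,0]$ onto $[-\frac13,\frac13]$, and $g_1^{-1}$ sends $[0,\frac12]$ onto the same interval. Both regular branches of the return map decrease slopes by a factor larger than $7$. So for $Y$ near $X$, each vertical curve has a subarc that one of these two branches maps onto a vertical curve. Taking nested subarcs, we find on each vertical curve a point whose forward orbit uses only these branches. This point lies in the local stable lamination of the horseshoe $\Gamma\supset\gamma$ that they define.

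The manifold $W^u(\sigma)$ contains a vertical curve. Therefore the saturated set $F$ of points from which $\gamma_Y$ is chain-attainable contains $W^s(\sigma)$, and $\delta\ge d(\cdot,F)$. By (H2), the maximum of $d(\cdot,F)$ on $\Lambda_Y\cap R$ is less than $\eps_0$ for $Y$ near $X$. By Lemma~\ref{l.expansion}, it is zero. So $\Lambda_Y\subset F$, which proves (H1).

\emph{Dimension.} Let $r$ be the supremum of the diameters of the continua in $K_0$. Each continuum $C\subset K_0$ lies in the image of one branch. If it avoids $p_\pm$, it is the image of a continuum of $K_0$, and its diameter is at most $\frac34r$. If it contains $p_\pm$, each of its other points lies in subcontinua of $C\setminus\{p_\pm\}$ that come arbitrarily close to $p_\pm$. These have diameter at most $r/10$, so $C$ has diameter at most $r/5$. Hence $r=0$.

A continuum in $\Lambda\cap\Sigma_0$ therefore lies in a fiber $\Delta\times\{w\}$. Each backward return of it lies over a single ball $\Delta_i$ and multiplies its diameter by at least $10$. The returns can stop only on the first segment of $W^u(\sigma)$, which meets each fiber at most once. So the continuum is a point. Thus $\Lambda\cap\Sigma_0$ is totally disconnected, and $\Lambda$ has dimension one.
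\end{proof}

\section{Proofs of the main theorems}

Start from the residual set of Proposition~\ref{p.generic}. Each singular class of one of its elements provides a neighborhood $\cU$ on which the preceding results hold. Countably many such choices cover all these fields and classes. For each choice and each active side, remove the boundaries of the open sets $\cI_{1/m}$, for all large integers $m$. What remains is the residual set $\cG$.

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
Theorem~\ref{C} is Proposition~\ref{p.structure}. In Theorem~\ref{B}, (ii) clearly implies (iii).

Suppose that $\sigma$ is exposed, with active side $+$. In a compact metric space, a connected component has arbitrarily small neighborhoods that are open and closed. So for each $\zeta>0$, the set $K\cap(W^+\cup S)$ has a non-empty, compact and relatively open subset in $\{z<\zeta\}$. Since $\Lambda=H(\gamma)$ is transitive, Corollary~\ref{c.contact} shows that this subset meets $W^+$. Hence $X\in\cI_\zeta$. By Theorem~\ref{t.islands} and Corollary~\ref{c.contact}, $X$ is a limit of smooth fields for which $\Lambda_Y$ is not transitive. So (iii) implies (i).

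Assume (i), and let $\sigma$ be one-sided. An island contains a connected component of $K\cap(W^+\cup S)$, so $X\notin\cI_{1/m}$ for some large $m$. Since $X\in\cG$, a neighborhood of $X$ misses $\overline{\cI_{1/m}}$. By Theorem~\ref{t.islands}, no field in this neighborhood has a contact point at $\sigma$. The two-sided singularities are covered by Lemma~\ref{l.T} and Theorem~\ref{t.two}. Corollary~\ref{c.contact} now gives (ii).

The $C^2$ assumption was used only for two-sided singularities, and only when $j>1$. If all weakest unstable multipliers are real, then $j=1$ by (G2). If $\Lambda$ is an attractor, then $K$ contains a neighborhood of $S$, so there are no islands near $S$ on any side. The argument given for one-sided singularities then applies to every active side.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
If all singularities are two-sided, (i) holds. Suppose that $\sigma$ is one-sided, with active side $+$. Since $\Lambda$ has dimension one, its compact cross sections are zero-dimensional. This applies to $K\cap S$. It also applies to $K\cap W^+$ near $S$, by Lemma~\ref{l.collar} for a disc in $W^u(\gamma)$. By the countable sum theorem, $K$ meets a thin collar in a zero-dimensional compact set. Each point of the non-empty set $K\cap S$ is then a connected component, and $\sigma$ is exposed.
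\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Take the two-sided model. By Proposition~\ref{p.model}, Theorem~\ref{t.two} applies with $j=1$. By Corollary~\ref{c.contact}, $\Lambda_Y=H(\gamma_Y)$ for every $C^1$ field $Y$ close to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\cU$ be a small neighborhood of the one-sided model. The description of the chain-recurrent set follows from the construction and Proposition~\ref{p.model}. Item~1 holds because, generically, a class containing a periodic orbit is its homoclinic class.

Let $Y\in\cU$ be of class $C^r$. The continuation of the unstable disc $\{s_0\}\times Q$ meets $\Lambda_Y$ in a compact subset of its interior. A backward iterate of this subset is compact and open in $K\cap\operatorname{int}D_0$. So every field in $\cU$ has both a peak and a pit.

The vertical curve in $W^u(\sigma)$ meets a leaf of the local stable lamination of $\Gamma$. Choose a smooth field $V$, supported near the corresponding orbit in the tube that leaves the box, such that $Y+tV$ moves the curve across this leaf. The lamination in $\Sigma_0$ does not depend on $t$, and the leaves contained in $W^s(\gamma)$ are dense in it. Hence $Y+tV$ has a connection for arbitrarily small $|t|$. By (T), this connection is positive or negative.

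Lemma~\ref{l.first} now gives a contact point after adding an arbitrarily small multiple of another smooth field. The resulting field is arbitrarily $C^r$-close to $Y$. By Corollary~\ref{c.contact}, its class is not transitive.
\end{proof}

\end{document}
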